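\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{The maximum number of even cycles in a planar graph:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu on the maximum number of copies of $C_{2k}$ in an $n$-vertex planar graph, with the error term improved to the optimal $O(n^{k-1})$.
\end{abstract}

\section{Introduction}

How many cycles of a given length fit into a planar graph on $n$ vertices? This question goes back to Hakimi and Schmeichel~\cite{HS}, who answered it for lengths $3$ and $4$ and found the order of growth for every length. Gy\H{o}ri \emph{et al.}~\cite{pentagon} gave the exact answer for length $5$. Cox and Martin~\cite{CM,CM2} found the leading term for lengths $6$, $8$, $10$ and $12$, and conjectured that it equals $n^k/k^k$ for every even length $2k\ge 6$.

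The same question can be asked about any fixed planar graph, and the exponent of $n$ is always known, by work of Huynh, Joret and Wood~\cite{HJW}. Leading constants are harder to find. Liu and Wu recently obtained them for paths with an even number of edges~\cite{LWpaths} and, building on work of Heath, Martin and Wells~\cite{HMW}, for odd cycles~\cite{LWodd}. For even cycles, Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv} proved the conjecture of Cox and Martin. They state the result with error term $o(n^k)$, and the estimates in~\cite{CM} make this $O(n^{k-1/5})$. We give a simpler proof, which also yields a smaller error term. Throughout, implicit constants depend only on $k$.

\begin{theorem}\label{main}
Fix $k\ge 3$. The largest number of $2k$-cycles in a planar graph with $n$ vertices equals
\[
\frac{n^k}{k^k}+O(n^{k-1}).
\]
\end{theorem}

The lower bound comes from the usual construction. Replace each edge of a $k$-cycle by $\lfloor n/k\rfloor-1$ internally disjoint paths of length two, and add isolated vertices to reach order $n$. This planar graph has at least $(\lfloor n/k\rfloor-1)^k=n^k/k^k-O(n^{k-1})$ cycles of length $2k$.

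The known proof of the upper bound has two parts, and we replace both. The first is the reduction of Cox and Martin~\cite{CM} to an inequality for weighted complete graphs. It splits the vertices at a degree threshold, estimates the cycles with various patterns of large and small degrees, and then optimizes the threshold. In Section~\ref{reduction} we instead orient the graph with bounded out-degrees and count cycles by their sources, an idea that Liu and Wu~\cite{LWpaths} used for paths. The new step is to show that only two outgoing edges at each vertex matter.

The second part is the weighted inequality itself (Theorem~\ref{weighted}). The proof in~\cite{Lv} derives an optimality condition for an extremal weighting, establishes two estimates for weighted paths by induction, and ends with a case analysis. The inequality also follows from a stronger one in~\cite{LWodd}, whose proof again uses an optimality condition and two inductions. In Section~\ref{proof} we grow a random path and apply the inequality of arithmetic and geometric means (AM--GM) twice; there is no extremal weighting and no induction. The method of generating a cycle step by step and averaging over its starting points is due to Kr\'al', Norin and Volec~\cite{KNV}, who used it for induced cycles; see~\cite{GK,WZL} for related applications. Our observation is that, for the walk defined below, it gives the exact constant.

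\section{Reduction lemma}\label{reduction}

We keep the notation of~\cite{Lv}. A \emph{weighting} of $K_n$ is a function $w\colon E(K_n)\to[0,\infty)$ whose values sum to $1$. For a cycle $C$ in $K_n$ and an integer $k\ge3$, put
\[
p_w(C)=\prod_{e\in E(C)}w(e),\qquad \beta(w,C_k)=\sum_{C}p_w(C),
\]
where the sum runs over the $k$-cycles of $K_n$. Let $\beta(k)$ be the supremum of $\beta(w,C_k)$ over all weightings of all complete graphs.

We need only three standard consequences of Euler's formula: a planar graph with $n\ge1$ vertices has a vertex of degree at most $5$, it has at most $3n$ edges, and it has at most $2n$ edges if it is bipartite.

\begin{lemma}\label{red}
Let $k\ge3$. A planar graph $G$ with $n$ vertices has at most $\beta(k)n^k+O(n^{k-1})$ cycles of length $2k$.
\end{lemma}

\begin{proof}
Repeatedly delete a vertex of degree at most $5$, directing its remaining edges away from it. This gives an acyclic orientation of $G$ with all out-degrees at most $5$. Write $d(v)$ for the degree of $v$ in the undirected graph $G$. At each vertex, \emph{mark} the two outgoing edges whose heads have the largest degrees, breaking ties arbitrarily. If there are fewer than two outgoing edges, mark all of them. We claim that
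\begin{equation}\label{unmarked}
\sum_{x\to v\text{ unmarked}}d(v)\le 54n.
\end{equation}

For an integer $t\ge1$, let $B_t=\{v: d(v)\ge t\}$, and let $A_t$ consist of the vertices outside $B_t$ with at least three neighbors in $B_t$. Counting the edges between these two sets gives $3|A_t|\le 2(|A_t|+|B_t|)$, so $|A_t\cup B_t|\le3|B_t|$. If an unmarked edge from $x$ has its head in $B_t$, then so do both marked edges from $x$, and hence $x\in A_t\cup B_t$. At most three unmarked edges leave any vertex, so at most $9|B_t|$ unmarked edges have their head in $B_t$. Summing over $t$ bounds the left side of~\eqref{unmarked} by $9\sum_t|B_t|=9\sum_v d(v)\le54n$, as claimed.

Now let $D$ be a $2k$-cycle in $G$. Call a vertex of $D$ a \emph{source} if both of its edges in $D$ point away from it. Since the orientation is acyclic, every vertex of $D$ can be reached from a source by a directed path of length less than $2k$. Only $O(1)$ such paths start at a given vertex of $G$, so \emph{only $O(1)$ cycles of length $2k$ have a given set of sources}. No two sources are consecutive on $D$. Thus there are at most $k$ of them, and if there are exactly $k$, then they alternate with the non-sources.

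\medskip
\noindent\textbf{Case 1:} $D$ has fewer than $k$ sources. There are $O(n^{k-1})$ possible sets of sources, and hence $O(n^{k-1})$ such cycles.

\medskip
\noindent\textbf{Case 2:} $D$ has $k$ sources and an unmarked edge $x\to v$. Then $x$ is a source, and so is the other neighbor $y$ of $v$ on $D$. By~\eqref{unmarked} there are at most $54n$ choices for $(x,v,y)$, and there are at most $n^{k-2}$ choices for the other sources. Again we get $O(n^{k-1})$ cycles.

\medskip
\noindent\textbf{Case 3:} $D$ has $k$ sources and all its edges are marked. For distinct vertices $u$ and $v$, let $m(uv)$ be the number of vertices that send marked edges to both $u$ and $v$. Each vertex is counted for at most one pair, so the sum $M$ of these numbers is at most $n$. We may assume $M>0$, as otherwise this case is empty. The non-sources of $D$, in their cyclic order, form a $k$-cycle $C$ in the complete graph on $V(G)$. Given $C$, there are at most $m(uv)$ choices for the source between two consecutive vertices $u$ and $v$ of $C$. The number of cycles in this case is therefore at most
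\[
\sum_C\prod_{e\in E(C)}m(e)=M^k\beta(m/M,C_k)\le\beta(k)n^k.\qedhere
\]
\end{proof}

The upper bound in Theorem~\ref{main} follows from Lemma~\ref{red} and the next result, which we reprove together with its equality case.

\begin{theorem}[Lv \emph{et al.}~\cite{Lv}]\label{weighted}
Let $k\ge3$. Every weighting $w$ of $K_n$ satisfies
\[
\beta(w,C_k)\le\frac1{k^k},
\]
with equality if and only if $w$ equals $1/k$ on the edges of some $k$-cycle and vanishes elsewhere.
\end{theorem}

\section{Proof of Theorem~\ref{weighted}}\label{proof}

For a set $F$ of edges, write $w(F)=\sum_{e\in F}w(e)$. We grow a random path $v_1v_2\dots v_k$. First choose the ordered pair $(v_1,v_2)$ with probability $w(v_1v_2)/2$. Then, for $i=2,\dots,k-1$, let
\[
E_i=\bigl\{v_iu : u\notin\{v_1,\dots,v_i\}\bigr\}
\]
be the set of available edges, and choose $v_iv_{i+1}\in E_i$ with probability $w(v_iv_{i+1})/w(E_i)$. If $w(E_i)=0$, stop with no output. If the path is completed, output the cycle $v_1v_2\dots v_kv_1$. Let $q(C)$ be the probability that the output is the $k$-cycle $C$, so that $\sum_C q(C)\le1$.

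\begin{lemma}\label{walk}
Every $k$-cycle $C$ in $K_n$ satisfies $k^kp_w(C)\le q(C)^{k/(k-1)}$.
\end{lemma}

\begin{proof}
We may assume $p_w(C)>0$. Fix one of the two directions of $C$. There are $k$ listings $v_1,\dots,v_k$ of its vertices in this direction, one for each starting vertex. The random path follows a given listing with probability
\begin{equation}\label{prob}
\frac12\cdot\frac{w(v_1v_2)\,w(v_2v_3)\cdots w(v_{k-1}v_k)}{w(E_2)\cdots w(E_{k-1})}.
\end{equation}
We estimate the product of these $k$ probabilities. Each edge of $C$ is omitted by exactly one listing, so the $k$ numerators have product $p_w(C)^{k-1}$.

Next consider the denominators. Within one listing the sets $E_2,\dots,E_{k-1}$ are disjoint, since for $i<j$ the edges of $E_i$ contain $v_i$ and those of $E_j$ do not. Moreover, every edge in these sets avoids $v_1$ and meets $\{v_2,\dots,v_{k-1}\}$. It follows that \emph{each edge $e$ of $K_n$ is available in at most $k-2$ of the $k$ listings}:
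\begin{itemize}
\item if both ends of $e$ lie on $C$, it is unavailable in the two listings that start at an end of $e$;
\item if exactly one end lies on $C$, it is unavailable in the listing that starts there and in the listing that finishes there;
\item if no end lies on $C$, it is never available.
\end{itemize}
Thus the $k(k-2)$ factors $w(E_i)$ in the $k$ denominators have sum at most $k-2$. Their mean is at most $1/k$, so by AM--GM their product is at most $k^{-k(k-2)}$.

By AM--GM again, the sum of the $k$ probabilities~\eqref{prob} is at least
\[
\frac k2\Bigl(p_w(C)^{k-1}k^{k(k-2)}\Bigr)^{1/k}=\frac12\bigl(k^kp_w(C)\bigr)^{(k-1)/k}.
\]
The same bound holds for the other direction of $C$, and adding the two gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Summing Lemma~\ref{walk} over all $k$-cycles gives
\[
k^k\beta(w,C_k)\le\sum_C q(C)^{k/(k-1)}\le\sum_C q(C)\le1.
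\]
If equality holds throughout, then $q(C)=1$ for one cycle $C$ and $q$ vanishes on all others. By Lemma~\ref{walk}, $p_w$ also vanishes on all other cycles, so $p_w(C)=k^{-k}$. The $k$ weights on $C$ have sum at most $1$, so the equality case of AM--GM forces each of them to be $1/k$, leaving no weight for other edges. Conversely, such a weighting clearly has $\beta(w,C_k)=k^{-k}$.
\end{proof}

This also completes the proof of Theorem~\ref{main}.

\begin{remark}
The order of the error term in Theorem~\ref{main} cannot be lowered. Take a cycle $u_1\dots u_ku_1$, with indices modulo $k$, and divide $n-k$ further vertices as evenly as possible into paths $Q_1,\dots,Q_k$. Join every vertex of $Q_i$ to $u_i$ and $u_{i+1}$; the result is planar. Going from each $u_i$ to $u_{i+1}$ through one vertex of $Q_i$ gives $(n/k)^k-k(n/k)^{k-1}+O(n^{k-2})$ cycles of length $2k$. For $i\ne j$ we may instead use the edge $u_iu_{i+1}$, an edge of $Q_j$ in either direction, and one vertex from each of the other $k-2$ paths. This gives $2k(k-1)(n/k)^{k-1}+O(n^{k-2})$ further cycles of length $2k$. Since $2k(k-1)>k$, the maximum in Theorem~\ref{main} is $n^k/k^k+\Theta(n^{k-1})$.
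\end{remark}

\end{document}
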